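\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Randomized complex potentials]{Eigenvalues of Schr\"odinger operators with randomized complex potentials:\\ the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We multiply a complex potential $V\in L^q(\R^d)$ on unit cubes by independent copies of a bounded random variable whose first non-vanishing moment has order $m$. We show that the eigenvalues of the resulting Schr\"odinger operator lie, with high probability, in a disk controlled by $\|V\|_q$ if $d/2<q<\min\{m(d+1)/2,2d\}$, and that above this exponent they can almost surely be unbounded. For potentials on a hyperplane the critical exponent is $md$. In particular, the exponent $d+1$ of Cuenin and Merz is optimal for random signs, while random phases allow $q<2d$ in the bulk and arbitrarily large $q$ on a hyperplane.
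\end{abstract}

\maketitle

\subsection*{Introduction and main results}

How large can an eigenvalue $E$ of $-\Delta+V$ in $L^2(\R^d)$ be if only the $L^q$ norm of the complex function $V$ is known? Starting from a one-dimensional bound of Abramov, Aslanyan and Davies \cite{AAD}, Laptev and Safronov \cite{LS} conjectured that $|E|^{q-d/2}\leq C\int|V|^q\,dx$ for $d\geq2$, $d/2<q\leq d$ and $E\notin[0,\infty)$. Frank proved this for $q\leq(d+1)/2$ in \cite{F1} and found its counterpart for potentials on a hyperplane in \cite{F2}. B\"ogli and Cuenin \cite{BC} showed that the conjectured inequality is false for every $q>(d+1)/2$.

This leaves the question of what happens for typical potentials. Building on work of Bourgain \cite{B1,B2}, Cuenin and Merz \cite{CM} proved that after multiplication by random signs a version of the inequality holds for $q<d+1$, and for $q=d+1$ with a small weight. They asked whether this range is optimal. As explained in \cite{B2,CM}, the operator norm bounds behind their proof fail for $q>d+1$. Bourgain suggested that on $\Z^2$ a renormalization of the Born series might lead from $\ell^3$ to $\ell^4$, that is, from $d+1$ to $2d$. Further results on random complex potentials can be found in \cite{Sa,CMS}.

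Here we determine the critical exponent for every bounded, independent and identically distributed randomization, both for ordinary potentials and for the surface potentials of \cite{F2}. Let $d\geq 2$ and let $V$ be a complex function on $\R^N$. We treat simultaneously the \emph{bulk case}
$$
H(V)=-\Delta+V(x)\,,\qquad N=d\,,\qquad \theta=1\,,
$$
and the \emph{surface case}
$$
H(V)=-\Delta+V(x')\delta(x_d)\,,\qquad N=d-1\,,\qquad \theta=1/2\,.
$$
Let $\Gamma$ be the identity in the first case and the trace on $\{x_d=0\}$ in the second, and put
$$
p_0:=\frac{N}{2\theta}\,,\qquad p:=\frac{N+1}{2\theta}\,.
$$
Thus $(p_0,p)$ equals $(d/2,(d+1)/2)$ or $(d-1,d)$. For $V\in L^q(\R^N)$ with $p_0<q<\infty$, we define $H(V)$ as the sectorial operator in $L^2(\R^d)$ associated with the form $\int_{\R^d}|\nabla\Psi|^2+\int_{\R^N}V|\Gamma\Psi|^2$ on $H^1(\R^d)$. Its spectrum outside $[0,\infty)$ is discrete. By \cite{F1,FS,F2}, every eigenvalue $E\in\C$ satisfies
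\begin{equation}\label{eq:det}
|E|^{\theta q-N/2}\leq C_{q,d}\int_{\R^N}|V|^q\,dx\qquad\text{if}\ p_0<q\leq p\,.
\end{equation}

Let $\omega_n$, $n\in\Z^N$, be independent, identically distributed complex random variables with $|\omega_n|\leq1$, not almost surely zero. We set
$$
V_\omega:=\sum_{n\in\Z^N}\omega_n\one_{Q_n}V\,,\qquad Q_n:=n+[-\tfrac12,\tfrac12)^N\,.
$$
The only feature of the distribution that affects the critical exponent is
$$
m:=\inf\{j\geq1:\ \E\,\omega_0^j\neq0\}\in\{1,2,\ldots\}\cup\{\infty\}\,.
$$
Deterministic potentials have $m=1$, random signs have $m=2$, and random phases (uniform on the unit circle) have $m=\infty$. A uniformly chosen $j$-th root of unity has $m=j$. We define
$$
q_*:=\begin{cases}\min\{m(d+1)/2,\ 2d\}&\text{in the bulk case}\,,\\ md&\text{in the surface case}\,.\end{cases}
$$

Our main result extends the bound on the eigenvalues from $q\leq p$ to $q<q_*$.

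\begin{theorem}\label{main}
Let $d\geq2$, $p<q<q_*$ and $0<\epsilon<1/2$. There are constants $C,c>0$, depending only on $d,q,m,\epsilon$, such that for any $V\in L^q(\R^N)$ and $M>0$ the following holds with probability at least $1-Ce^{-cM^2}$. Every eigenvalue $E\in\C$ of $H(V_\omega)$ satisfies
$$
\min\left\{|E|^{\frac12-\epsilon},|E|^{\frac12+\epsilon}\right\}\leq M^p\Big(\sum_n\|V\|_{L^p(Q_n)}^q\Big)^{p/q}\leq M^p\,\|V\|_q^p\,.
$$
In particular, the set of eigenvalues is almost surely bounded.
\end{theorem}

Apart from $\epsilon$, this is the case $q=p$ of \eqref{eq:det} with the $\ell^p$ norm over the cubes replaced by the $\ell^q$ norm. It contains the inequality of Laptev and Safronov in the following sense. If $M\|V\|_q\leq1$, the theorem gives $|E|\leq1$. Since $\theta-N/(2q)>1/(2p)$, a small $\epsilon$ then yields $|E|^{\theta q-N/2}\leq M^q\int|V|^q\,dx$ for all eigenvalues. By scaling, the same holds for any $V\in L^q$ which is randomized on sufficiently small cubes.

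When $d\geq3$, small potentials typically have no eigenvalues at all.

\begin{theorem}\label{absence}
Let $d\geq3$ and $p_0<q<\min\{mp_0,q_*\}$. There are constants $C,c>0$, depending only on $d,q,m$, such that for any $0\not\equiv V\in L^q(\R^N)$ the operator $H(V_\omega)$ has no eigenvalue with probability at least $1-C\exp(-c\|V\|_q^{-2})$.
\end{theorem}

For random phases, Theorems \ref{main} and \ref{absence} both reach up to $q<2d$ in the bulk case and $q<\infty$ in the surface case. Our last result shows that $q_*$ cannot be increased for any distribution.

\begin{theorem}\label{sharp}
Let $d\geq2$, $q_*<q<\infty$ and $\epsilon>0$. There is a $V$ with $\|V\|_q+\|V\|_\infty\leq\epsilon$ such that, almost surely, every point of $[0,\infty)$ is a limit of non-real eigenvalues of $H(V_\omega)$.
\end{theorem}

For random signs this answers the question of Cuenin and Merz: the exponent $d+1$ is optimal. For $\omega_n\equiv1$ it reduces in the bulk case to \cite[Thm.~5]{BC}, and in the surface case it shows that the condition $q\leq d$ in \cite{F2} is necessary. We do not decide the borderline case $q=q_*$ for $m\geq2$. Since the potentials in Theorem \ref{sharp} are complex, we also make no claim about Bourgain's self-adjoint problem.

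Heuristically, the two terms in $q_*$ have different origins. A wave which is scattered $m$ times in the same cube feels a deterministic potential of size $V^m$, and this should belong to $L^p$. A wave which is scattered in different cubes loses its phase, and its intensity propagates with the kernel $|x|^{1-d}$. In the bulk this requires $|V|^2\in L^d$, while on a hyperplane it costs only a logarithm.

To pass the exponent $d+1$ we never estimate the norm of the Birman--Schwinger operator. That the spectral radius of a non-Hermitian random matrix is governed by the variances of its entries, rather than by its norm, is familiar from random matrix theory; see, e.g., \cite{AEK}. We bound each term of the Born series, applied to a \emph{fixed} function, by means of a chaos expansion (Proposition \ref{born}). The constants grow too fast for these bounds to be summed. We therefore decompose the potential according to its size and stop the expansion by a rule under which only a few factors occur at each scale (Proposition \ref{core}). For Theorem \ref{sharp} we bound the spectral radius from below by traces of high powers. A subharmonicity argument then produces a \emph{deterministic} coupling constant for which an eigenvalue appears with positive probability.

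\begin{remark}
A real or complex standard Gaussian variable is the product of its modulus and an independent sign or phase. Absorbing the moduli into $V$ leaves it almost surely in $L^q$. Hence the last assertion of Theorem \ref{main} also holds for these variables, with $m=2$ and $m=\infty$, respectively.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Off-diagonal uniform Sobolev inequalities}

For $z\in\C\setminus[0,\infty)$ let
$$
S(z):=\Gamma(-\Delta-z)^{-1}\Gamma^*=\theta\,(-\Delta_N-z)^{-\theta}\,,
$$
where $\Delta_N$ is the Laplacian on $\R^N$; for the surface case see \cite[Lem.~9]{F2}. If $\im k>0$, then $S(k^2)$ is convolution on $\R^N$ with
\begin{equation}\label{eq:green}
g_k(x)=\frac i4\left(\frac{k}{2\pi|x|}\right)^{d/2-1}H^{(1)}_{d/2-1}(k|x|)\,.
\end{equation}
We extend $g_k$ by continuity to real $k\neq0$ and, if $d\geq3$, to $k=0$.

Until the end of the proof of Theorems \ref{main} and \ref{absence} the cubes $Q_n$ are dilated so as to have side length $h$, and we work in one of two regimes.
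\begin{enumerate}
\item[(a)] $q$ is as in Theorem \ref{main}, $\bar p:=p$, $b:=p$, $h>0$ is arbitrary, and $\mathcal K:=\{1\leq|k|<2,\ \im k\geq0\}$.
\item[(b)] $d$ and $q$ are as in Theorem \ref{absence}, $\bar p:=p_0$, $b:=q$, $h=1$, and $\mathcal K:=\{|k|<2,\ \im k\geq0\}$.
\end{enumerate}
Constants never depend on $h$ or $V$. In both regimes $\bar p<q<m\bar p$, so $m\geq2$, and in the bulk case $q<2d$. We only use that $\E\,\omega_0^j=0$ for $1\leq j<m$, so we may replace $m=\infty$ by a large finite number.

Fix $\tilde q>q$ so close to $q$ that it satisfies the same inequalities and $1/q-1/\tilde q<1/(2\bar p)$. Put
$$
\sigma:=\min\left\{\frac1{\tilde q},\frac1{2\bar p}\right\},\quad \rho:=\frac1{\bar p}-\sigma\,,\quad \frac1r:=\frac12+\rho\,,\quad\frac1s:=\frac12-\sigma\,.
$$
Then $0<\sigma\leq\rho<1/2$, and $\sigma>1/(2d)$ in the bulk case. Moreover,
\begin{equation}\label{eq:exp}
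\sigma\leq\frac1{\tilde q}\,,\qquad\rho\leq\frac{m-1}{\tilde q}\,,\qquad 0<\frac1q-\sigma<\frac\theta N\,.
\end{equation}

\begin{proposition}\label{sob}
For all $z\in\C\setminus[0,\infty)$,
$$
\|S(z)\|_{L^r\to L^s}\leq C|z|^{N/(2\bar p)-\theta}\,.
$$
\end{proposition}

\begin{proof}
In the bulk case we have $1<r<s<\infty$, $2/(d+1)\leq1/r-1/s\leq2/d$, $1/r>(d+1)/(2d)$ and $1/s<(d-1)/(2d)$. Under these conditions the bound is Guti\'errez's extension \cite[Thm.~6]{Gu} of the inequality of Kenig, Ruiz and Sogge \cite{KRS}. For $d=2$ see \cite[Thm.~1.4 and Rem.~1]{KL}.

In the surface case $\bar p=N+1$, or $\bar p=N\geq2$. The number $a:=\rho\bar p$ lies in $(0,1)$, and \cite[Prop.~6]{F2} states that
$$
\|(-\Delta_N-z)^{-a}\|_{L^r\to L^{r'}}\leq C|z|^{N\rho-a}\,.
$$
For fixed $z$, the values of $(\xi^2-z)^{-a}$ lie in a sector of opening $\pi a<\pi$. Hence
$$
\cos(\tfrac{\pi a}2)\,\big\||\Delta_N+z|^{-a/2}f\big\|_2^2\leq\big|(f,(-\Delta_N-z)^{-a}f)\big|\leq C|z|^{N\rho-a}\|f\|_r^2\,.
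$$
Since $1-a=\sigma\bar p$, the same holds with $(a,\rho,r)$ replaced by $(1-a,\sigma,s')$. The claim follows from the Schwarz inequality in Fourier space.
\end{proof}

Let $\chi_0$ be a smooth radial function on $\R^N$ which equals $1$ for $|\xi|\leq4$ and $0$ for $|\xi|\geq8$. For $\nu\geq1$ let $\chi_\nu(\xi):=\chi_0(2^{-\nu}\xi)-\chi_0(2^{1-\nu}\xi)$. The functions $g_{k,\nu}:=\chi_\nu(-i\nabla)g_k$ are even.

\begin{lemma}\label{pieces}
There is a $\delta_0\in(0,1]$ such that for $k,k'\in\mathcal K$, $y,y'\in\R^N$ and $\nu\geq0$ we have $\|g_{k,\nu}\|_s\leq C2^{N\nu}$ and
\begin{equation}\label{eq:holder}
\|g_{k,\nu}(\cdot-y)-g_{k',\nu}(\cdot-y')\|_s\leq C2^{(N+1)\nu}\left(|k-k'|+|y-y'|\right)^{\delta_0}.
\end{equation}
If $X$ is a finite union of cubes $Q_n$, then
\begin{equation}\label{eq:piece}
\|g_{k,\nu}*(\one_XVf)\|_s\leq C2^{-(2\theta-N/b)\nu}\Big(\sum_{Q_n\subset X}\|V\|^r_{L^b(Q_n)}\|f\|^r_{L^s(Q_n)}\Big)^{1/r}.
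\end{equation}
\end{lemma}

Note that $2\theta-N/b>0$ because $b>p_0$.

\begin{proof}
The standard bounds on Hankel functions give, uniformly in $k\in\mathcal K$,
\begin{align*}
|g_k(x)|+|\partial_kg_k(x)|&\leq C|x|^{3/2-d}&&\text{if}\ |x|\leq1\,,\\
|g_k(x)|+|x|^{-1}|\partial_kg_k(x)|&\leq C|x|^{-(d-1)/2}&&\text{if}\ |x|\geq1\,.
\end{align*}
Thus $|g_k(x)-g_{k'}(x)|\leq C|k-k'|^{\delta_0}|x|^{\delta_0-(d-1)/2}$ for $|x|\geq1$. The lower bounds on $\sigma$ say that $N/s<(d-1)/2$. So for small $\delta_0$ the map $k\mapsto g_k\in L^1+L^s$ is bounded and H\"older continuous of order $\delta_0$. The operators $\chi_\nu(-i\nabla)$ and $\nabla\chi_\nu(-i\nabla)$ map $L^1+L^s$ to $L^s$ with norms at most $C2^{N\nu}$ and $C2^{(N+1)\nu}$. This proves the first two bounds.

As $\one_XVf\in L^1$, by \eqref{eq:holder} it suffices to prove \eqref{eq:piece} for $\im k>0$. For $\nu=0$ it follows from Proposition \ref{sob}, whose right side is bounded for $z=k^2$, together with H\"older's inequality and $\|V\|_{L^{\bar p}(Q_n)}\leq\|V\|_{L^b(Q_n)}$. For $\nu\geq1$ the multiplier is supported in $|\xi|\geq4$, so $|g_{k,\nu}(x)|\leq C2^{(N-2\theta)\nu}(1+2^\nu|x|)^{-N-1}$. By Young's inequality, convolution with $g_{k,\nu}$ has norm at most $C2^{-(2\theta-N/b)\nu}$ from $L^t$ to $L^s$, where $1/t=1/s+1/b$. We conclude by H\"older's inequality and the fact that $t\geq r$.
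\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Bound on the terms of the Born series}

We begin with a standard hypercontractive estimate. Given functions $e_0=1,e_1,\ldots,e_\ell$ on $\C$ and a finitely supported multi-index $\alpha=(\alpha_n)$ with entries in $\{0,\ldots,\ell\}$, we write $e_\alpha:=\prod_ne_{\alpha_n}(\omega_n)$.

\begin{lemma}\label{hyper}
Let $A\geq1$ and assume that $\E\,e_j(\omega_0)=0$ and $|e_j(\omega_0)|\leq A$ for $1\leq j\leq\ell$. Let $f=\sum_\alpha c_\alpha e_\alpha$ be a finite sum with $c_\alpha\in\C$, in which each $\alpha$ has at most $\ell$ non-zero entries. Then for $P\geq2$,
$$
\left(\E|f|^P\right)^{2/P}\leq(A^2\ell P)^\ell\sum_\alpha|c_\alpha|^2\,.
$$
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm in $L^P(\Prob)$. Any conditional expectation $\mathcal E$ satisfies $\|f\|^2\leq\|\mathcal Ef\|^2+(P-1)\|f-\mathcal Ef\|^2$; see \cite{RX}. Write $f=f_0+\sum_{j\geq1}e_j(\omega_n)f_j$, where the $f_j$ do not depend on $\omega_n$. We obtain $\|f\|^2\leq\|f_0\|^2+A^2\ell P\sum_{j\geq1}\|f_j\|^2$. Repeating this for all variables, we find that $|c_\alpha|^2$ acquires one factor $A^2\ell P$ for each non-zero entry of $\alpha$.
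\end{proof}

Let $\Omega$ denote multiplication by $\sum_n\omega_n\one_{Q_n}$. The next proposition is the only place where the vanishing moments enter the upper bounds.

\begin{proposition}\label{born}
Let $J$ be a finite set of indices and $0<a_n\leq1$ for $n\in J$. Let $B_1,\ldots,B_\ell$ be deterministic operators on $L^s(\R^N)$ such that
\begin{equation}\label{eq:B}
\|B_if\|_s\leq\Big(\sum_{n\in J}a_n^r\|f\|_{L^s(Q_n)}^r\Big)^{1/r}.
\end{equation}
Then for any deterministic $u\in L^s(\R^N)$ and any $P\geq s$,
$$
\left(\E\|B_\ell\Omega\cdots B_1\Omega u\|_s^P\right)^{1/P}\leq\big(C\ell^2\sqrt P\big)^\ell\|u\|_s\,,
$$
where $C$ depends only on $m$ and on an upper bound for $\|a\|_{\ell^{\tilde q}}$.
\end{proposition}

\begin{proof}
Let $\mu_j:=\E\,\omega_0^j$, $e_0:=1$ and $e_j(t):=t^j-\mu_j$ for $j\geq1$. We first regard the $\omega_n$, $n\in J$, as indeterminates. A polynomial $F$ in these with coefficients in $L^s$ has a unique expansion $F=\sum_\alpha e_\alpha F_\alpha$. We define
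$$
\mathcal N(F)^2:=\sum_\alpha w_\alpha^2\|F_\alpha\|_s^2\,,\qquad w_\alpha:=\prod_{n:\,\alpha_n\geq1}a_n^{1-\alpha_n}\geq1\,.
$$
We claim that if $F$ has degree less than $\ell$ and $B$ satisfies \eqref{eq:B}, then
\begin{equation}\label{eq:step}
\mathcal N(B\Omega F)\leq C\ell^{3/2}\mathcal N(F)\,.
\end{equation}
We have $B\Omega F=\sum_\alpha\sum_{n\in J}\omega_ne_\alpha\,B\one_{Q_n}F_\alpha$. Since $\mu_1=0$,
$$
te_0=e_1\,,\qquad te_j=(e_{j+1}-\mu_je_1)+\mu_{j+1}e_0\quad\text{for}\ j\geq1\,.
$$
Accordingly $B\Omega F=G_1+G_2+G_3$. Here $G_1$ collects the terms with $\alpha_n=0$, while $G_2$ and $G_3$ come from $e_{j+1}-\mu_je_1$ and from $\mu_{j+1}e_0$, respectively.

In $G_1$ the entry $\alpha_n$ changes from $0$ to $1$, which does not change the weight. Each new multi-index arises from at most $\ell$ pairs $(\alpha,n)$. By \eqref{eq:B} and H\"older's inequality,
$$
\mathcal N(G_1)^2\leq\ell\sum_\alpha w_\alpha^2\sum_na_n^2\|F_\alpha\|_{L^s(Q_n)}^2\leq\ell\,\|a\|_{\ell^{1/\sigma}}^2\,\mathcal N(F)^2\,,
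$$
and $1/\sigma\geq\tilde q$ by \eqref{eq:exp}.

In $G_2$ an entry $\alpha_n=j\geq1$ changes to $j+1$ or to $1$. The weight increases at most by the factor $a_n^{-1}$, and this is compensated by $\|B\one_{Q_n}F_\alpha\|_s\leq a_n\|F_\alpha\|_s$. Each $\alpha$ produces at most $2\ell$ terms and each new multi-index receives at most $2\ell^2$ terms. Since $|\mu_j|\leq1$, we get $\mathcal N(G_2)\leq2\ell^{3/2}\mathcal N(F)$.

Finally, $G_3=\sum_{m-1\leq j<\ell}\mu_{j+1}G_{3,j}$, because $\mu_{j+1}=0$ for smaller $j$. If $\beta_n=0$, let $\beta(n)$ be the multi-index obtained from $\beta$ by changing this entry to $j$. The coefficient of $e_\beta$ in $G_{3,j}$ is $B\sum_{n:\,\beta_n=0}\one_{Q_n}F_{\beta(n)}$. We have $w_\beta a_n=a_n^jw_{\beta(n)}\leq a_n^{m-1}w_{\beta(n)}$. So by \eqref{eq:B} and H\"older's inequality, $w_\beta$ times the norm of this coefficient is at most
$$
\|a^{m-1}\|_{\ell^{1/\rho}}\Big(\sum_{n:\,\beta_n=0}w_{\beta(n)}^2\|F_{\beta(n)}\|_s^2\Big)^{1/2}.
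$$
By \eqref{eq:exp} the first factor is at most $\|a\|_{\ell^{\tilde q}}^{m-1}$. Each $\alpha$ equals $\beta(n)$ for at most $\ell$ pairs $(\beta,n)$. Hence $\mathcal N(G_{3,j})\leq C\ell^{1/2}\mathcal N(F)$, and summing over $j$ completes the proof of \eqref{eq:step}.

Now let $F:=B_\ell\Omega\cdots B_1\Omega u$. By \eqref{eq:step}, $\mathcal N(F)\leq(C\ell^{3/2})^\ell\|u\|_s$. Since $P\geq s\geq2$, Minkowski's inequality and Lemma \ref{hyper} with $A=2$ give
$$
\left(\E\|F\|_s^P\right)^{1/P}\leq(4\ell P)^{\ell/2}\Big\|\Big(\sum_\alpha|F_\alpha|^2\Big)^{1/2}\Big\|_s\leq(4\ell P)^{\ell/2}\mathcal N(F)\,,
$$
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorems \ref{main} and \ref{absence}}

Both theorems follow from the next statement, which holds in either of the regimes (a) and (b).

\begin{proposition}\label{core}
For any $\epsilon>0$ there are $M_0,L_0\geq1$ and $c>0$ with the following property. Let $M\geq M_0$, $L\geq L_0$, $h\leq2^L$, and let $V\in L^q(\R^N)$ satisfy
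\begin{equation}\label{eq:small}
\Big(\sum_n\|V\|_{L^b(Q_n)}^q\Big)^{1/q}\leq M^{-1}2^{-\epsilon L}\,.
\end{equation}
Then, with probability at least $1-2^{-cM^2L}$, the operator $H(V_\omega)$ has no eigenvalue $k^2$ with $k\in\mathcal K$.
\end{proposition}

\begin{proof}
\emph{Step 1. Letters and words.} We relabel the cubes on which $V\not\equiv0$ as $Q_1,Q_2,\ldots$ so that $v_n:=\|V\|_{L^b(Q_n)}$ is non-increasing. For $j\geq0$ let $X_j$ be the union of the $Q_n$ with $2^j\leq n<2^{j+1}$. A \emph{letter} is a pair $\lambda=(j,\nu)$ of non-negative integers, and its \emph{size} is $|\lambda|:=j+\nu+L$. For $k\in\mathcal K$ we put
$$
T_\lambda f:=g_{k,\nu}*(\one_{X_j}V_\omega f)\,.
$$
A \emph{word} is a sequence $\Lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $\ell\geq1$ letters. We write $|\Lambda|:=\sum_i|\lambda_i|$ and $T_\Lambda:=T_{\lambda_\ell}\cdots T_{\lambda_1}$.

Fix $0<\delta<\min\{\epsilon,\,2\theta-N/b,\,1/q-1/\tilde q\}$ and choose $L_0$ so large that
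\begin{equation}\label{eq:letters}
\sum_\lambda2^{-\delta|\lambda|/4}\leq\frac14\,,\qquad\text{and hence}\qquad\sum_\Lambda2^{-\delta|\Lambda|/4}\leq\frac13\,.
\end{equation}
The sequence $a_n:=n^{\delta-1/q}\leq1$ belongs to $\ell^{\tilde q}$, and \eqref{eq:small} gives $v_n\leq M^{-1}2^{-\delta(j+L)}a_n$ for $n\geq2^j$. By \eqref{eq:piece}, therefore,
\begin{equation}\label{eq:TB}
T_\lambda=CM^{-1}2^{-\delta|\lambda|}B_\lambda\Omega\qquad\text{with}\ B_\lambda\ \text{as in \eqref{eq:B}}\,.
\end{equation}

We also need crude bounds. Since $s'\leq b$, $h\leq2^L$ and $v_n\leq1$, we have $\|V\|_{L^{s'}(X_j)}\leq2^{j+NL}$. Fix $K\geq N$, independent of $L$ and $M$, such that for every letter $\lambda=(j,\nu)$ the numbers $\|V\|_{L^{s'}(X_j)}$, $\|g_{k,\nu}\|_s$ and the H\"older constant in \eqref{eq:holder} are at most $2^{K|\lambda|}$. As an operator on $L^s$, $T_\lambda$ then has norm at most $2^{2K|\lambda|}$, and it is H\"older continuous in $k$ with the same constant.

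Let $\eta:=\delta/(8K+8)$. We call a word \emph{growing} if
$$
|\lambda_i|>\eta\left(|\lambda_1|+\ldots+|\lambda_{i-1}|\right)\qquad\text{for}\ 2\leq i\leq\ell\,.
$$
For a growing word we have $|\Lambda|\geq(1+\eta)^{\ell-1}$, and thus
\begin{equation}\label{eq:short}
\ell^{2\ell}\leq C2^{\delta|\Lambda|/4}\,.
\end{equation}

\emph{Step 2. The good event.} We show that with probability at least $1-2^{-cM^2L}$,
\begin{equation}\label{eq:good}
\|T_\Lambda\,g_{k,\nu_0}(\cdot-y)\|_s\leq Y:=2^{(K+1)|\lambda_0|-\delta|\Lambda|/2}
\end{equation}
for all letters $\lambda_0=(j_0,\nu_0)$, all growing words $\Lambda$, all $k\in\mathcal K$ and all $y\in X_{j_0}$.

Fix $\lambda_0$ and $\Lambda$ and put $\Sigma:=|\lambda_0|+|\Lambda|$. By Proposition \ref{born}, \eqref{eq:TB} and \eqref{eq:short}, the $L^P(\Prob)$ norm of the left side of \eqref{eq:good} is at most
$$
\big(C_1\sqrt P/M\big)^\ell\,2^{K|\lambda_0|-3\delta|\Lambda|/4}\,.
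$$
We take $P:=(M/(2C_1))^2$, which exceeds $s$ if $M_0$ is large. For fixed $(k,y)$, Markov's inequality shows that the left side of \eqref{eq:good} exceeds $Y/2$ with probability at most $2^{-\delta P\Sigma/4}$.

By the crude bounds, for every $\omega$ this left side is H\"older continuous of order $\delta_0$ in $(k,y)$ with constant at most $(\ell+1)2^{2K\Sigma}\leq2^{(2K+1)\Sigma}$. Also $Y/2\geq2^{-\Sigma}$, and $X_{j_0}$ consists of at most $2^{j_0}$ cubes of side at most $2^L$. So there is a deterministic net in $\mathcal K\times X_{j_0}$ with at most $2^{K'\Sigma}$ points such that the bound $Y/2$ on the net implies the bound $Y$ everywhere. Here $K'$ depends only on $K$, $N$ and $\delta_0$.

We take $M_0$ so large that $P\geq4$ and $\delta P/8\geq K'$. By \eqref{eq:letters}, the probability that \eqref{eq:good} fails for some choice of the parameters is at most
$$
\sum_{\lambda_0,\Lambda}2^{-\delta P\Sigma/8}\leq2^{-\delta PL/16}\sum_{\lambda_0,\Lambda}2^{-\delta\Sigma/4}\leq2^{-\delta PL/16}\,.
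$$

\emph{Step 3. The eigenvalue equation.} Fix $\omega$ such that \eqref{eq:good} holds, and let $H(V_\omega)\Psi=k^2\Psi$ with $k\in\mathcal K$. If $k$ is real, we may assume $k\geq0$. We have to show that $\Psi=0$.

Put $\psi:=\Gamma\Psi\in H^\theta(\R^N)$ and $\psi_\nu:=\chi_\nu(-i\nabla)\psi$. Let $1/t:=1/s'-1/q$. By \eqref{eq:exp} we have $0<N(1/2-1/t)<\theta$, so Bernstein's inequality gives $\sum_\nu\|\psi_\nu\|_t<\infty$. Consequently $V_\omega\psi=\sum_\nu V_\omega\psi_\nu$ converges absolutely in $L^{s'}$, and
$$
\Phi(f):=\int_{\R^N}fV_\omega\psi\,dx
$$
is a bounded functional on $L^s$.

We have $(-\Delta-k^2)\Psi=-\Gamma^*V_\omega\psi$ in $H^{-1}(\R^d)$. For $k'\in\mathcal K$ with $\im k'>0$ this implies
$$
\chi_\nu(-i\nabla)\,\Gamma(-\Delta-k'^2)^{-1}(-\Delta-k^2)\Psi=-g_{k',\nu}*(V_\omega\psi)\,.
$$
If $\im k>0$ we take $k'=k$. Otherwise we follow \cite{FS,F2} and let $k'^2=k^2+i\epsilon'$ with $\epsilon'\downarrow0$. Then $(-\Delta-k'^2)^{-1}(-\Delta-k^2)\Psi\to\Psi$ in $H^1$ by dominated convergence, while the right side converges uniformly by \eqref{eq:holder}. In both cases
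\begin{equation}\label{eq:psinu}
\psi_\nu(y)=-\Phi(g_{k,\nu}(\cdot-y))\,.
\end{equation}
By Fubini's theorem we obtain, for $f\in L^s$ and $\lambda=(j,\nu)$,
\begin{equation}\label{eq:PhiT}
\Phi(T_\lambda f)=-\int_{X_j}fV_\omega\psi_\nu\,dy\,,\qquad\text{and thus}\qquad|\Phi(f)|\leq\sum_\lambda|\Phi(T_\lambda f)|\,.
\end{equation}

\emph{Step 4. Stopping the expansion.} Since $\|\psi_\nu\|_\infty\leq C2^{N\nu/2}\|\psi\|_2$, the quantity
$$
\mathcal M:=\sup_{\lambda=(j,\nu)}\ \sup_{y\in X_j}\ 2^{-(K+1)|\lambda|}|\psi_\nu(y)|
$$
is finite. Fix $\lambda_0=(j_0,\nu_0)$ and $y\in X_{j_0}$, and let $u:=g_{k,\nu_0}(\cdot-y)$. We apply the inequality in \eqref{eq:PhiT} to $u$, and then repeatedly to $T_\Lambda u$ as long as $\Lambda$ is growing. After $\ell$ rounds we find
$$
|\Phi(u)|\leq\sum_{\Lambda\ \text{growing}}\ \sum_{|\lambda|\leq\eta|\Lambda|}|\Phi(T_\lambda T_\Lambda u)|+\sum_{\substack{\Lambda\ \text{growing}\\ \text{with $\ell$ letters}}}|\Phi(T_\Lambda u)|\,.
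$$
The last sum tends to zero as $\ell\to\infty$, by \eqref{eq:good}, \eqref{eq:letters} and the boundedness of $\Phi$. In the first sum, the identity in \eqref{eq:PhiT}, the bound \eqref{eq:good} and the choice of $\eta$ give
$$
|\Phi(T_\lambda T_\Lambda u)|\leq\|T_\Lambda u\|_s\,2^{(2K+1)|\lambda|}\mathcal M\leq2^{(K+1)|\lambda_0|}\,2^{-\delta|\Lambda|/4}\,2^{-|\lambda|}\,\mathcal M\,.
$$
By \eqref{eq:psinu} and \eqref{eq:letters} we conclude that $\mathcal M\leq\mathcal M/12$, so $\mathcal M=0$. Hence $\psi$ vanishes almost everywhere on $\bigcup_jX_j$, and $V_\omega\psi=0$. Since $-\Delta$ has no eigenvalues, $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $i\in\Z$, $h:=2^i$ and $\tilde V(x):=h^{-2\theta}V(x/h)$. The operator $h^{-2}H(V_\omega)$ is unitarily equivalent to $H(\tilde V_\omega)$, where $\tilde V$ is randomized on cubes of side $h$. The $L^p$ norms of $\tilde V$ on these cubes are $h^{-1/p}$ times those of $V$ on the unit cubes.

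We apply Proposition \ref{core} in regime (a), with $2\epsilon/p$ in place of $\epsilon$ and with $L=L_0+|i|$, for all those $i$ for which $\tilde V$ satisfies \eqref{eq:small}. For $M\geq M_0$ the exceptional events have total probability at most $\sum_i2^{-cM^2(L_0+|i|)}\leq Ce^{-c'M^2}$. Outside of them, an eigenvalue with $4^i\leq|E|<4^{i+1}$ can exist only if \eqref{eq:small} fails, that is, if
$$
2^{i-2\epsilon|i|}<2^{2\epsilon L_0}M^p\Big(\sum_n\|V\|_{L^p(Q_n)}^q\Big)^{p/q}
$$
with the unit cubes $Q_n$. The left side is at least $\frac14\min\{|E|^{1/2-\epsilon},|E|^{1/2+\epsilon}\}$. Replacing $M$ by a constant multiple proves the theorem for large $M$, and for the remaining $M$ we increase $C$. For $E=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absence}]
By increasing $C$ we may assume that $\|V\|_q$ is small. Eigenvalues with $|E|<4$ are excluded by Proposition \ref{core} in regime (b), with $\epsilon=1$, $L=L_0$ and $M=2^{-L_0}\|V\|_q^{-1}$. Those with $|E|\geq4$ are excluded by \eqref{eq:det} if $q\leq p$, and by Theorem \ref{main} with $M=\|V\|_q^{-1}$ if $q>p$.
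\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Lower bound on the spectral radius}

We return to unit cubes and to the original value of $m$. From now on constants may depend on the distribution of $\omega_0$. There are two constructions:
\begin{enumerate}
\item[(A)] In the bulk case with $m\geq2$, put $\kappa:=d$ and $\tau:=1/2$.
\item[(B)] In either case with $m<\infty$, put $\kappa:=(N+1)/2$ and $\tau:=\theta/m$.
\end{enumerate}
Whenever $q_*<\infty$, at least one of them applies and has $\kappa/\tau=q_*$. Construction (B) uses a Knapp tube, as do the deterministic examples in \cite{IJ,FS,BC}.

\begin{proposition}\label{radius}
Assume \emph{(A)} or \emph{(B)}, and let $k_0>0$ and $0<\tau'<\tau$. There are $A,C,c>0$ such that for every large $R$ there is a function $W$ with the following properties. It satisfies $|W|\leq1$ and has compact support of measure at most $CR^\kappa$. With probability at least $c$, the operator $W_\omega S(k^2)$ in $L^2(\R^N)$, where $k=k_0+iA/R$, has an eigenvalue of modulus at least $R^{\tau'}$.
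\end{proposition}

\begin{proof}
Fix an integer $\ell\geq d+2$ and put $D:=\ell$ in case (A) and $D:=m\ell$ in case (B). We take $\ell$ so large that $(\tau D-2d)/(D-d)>\tau'$. Let $0<\delta<1/2$ be small, depending on $D$, $d$ and $k_0$, and let $U_n\subset Q_n$ be the ball of radius $\delta$ around $n$. Below we choose disjoint sets $Z_1,\ldots,Z_\ell\subset\Z^N$, each of cardinality comparable to $R^\kappa$. For $\zeta\in\C^\ell$ with $|\zeta_i|=1$ we consider
$$
W^\zeta:=\sum_{i=1}^\ell\zeta_i\sum_{n\in Z_i}\one_{U_n}\,,\qquad f(\zeta,\omega):=\tr\big(W^\zeta_\omega S(k^2)\big)^D\,.
$$
The trace exists, since the Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si} bounds the Schatten norm by
\begin{equation}\label{eq:kss}
\|W^\zeta_\omega S(k^2)\|_{\mathfrak S^d}^d\leq CR^\kappa\int_{\R^N}|\xi^2-k^2|^{-\theta d}\,d\xi\leq CR^{2d}\,.
\end{equation}
We claim that for some $\zeta$,
\begin{equation}\label{eq:trace}
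\E|f(\zeta,\omega)|^2\geq cR^{2\tau D}\,.
\end{equation}
It suffices to prove this bound for one Fourier coefficient of $f$ with respect to $\zeta$.

We expand $f$ as a sum over sequences $(n_1,\ldots,n_D)$ in $\bigcup_iZ_i$. Such a sequence contributes the product of the corresponding $\zeta_i$, of $\omega_{n_1}\cdots\omega_{n_D}$ and of $\mathcal T(n_1,\ldots,n_D):=\tr\prod_j(\one_{U_{n_j}}S(k^2))$. We only need non-constant sequences, for which
\begin{equation}\label{eq:T}
\mathcal T(n_1,\ldots,n_D)=\int_{U_{n_1}\times\cdots\times U_{n_D}}\prod_{j=1}^Dg_k(y_j-y_{j+1})\,dy\,,\qquad y_{D+1}:=y_1\,.
\end{equation}
By \eqref{eq:green} there is a $c_0\in\C\setminus\{0\}$ such that, as $R\to\infty$, uniformly for $|y|$ comparable to $R$,
\begin{equation}\label{eq:far}
g_k(y)=c_0\,|y|^{-(d-1)/2}\,e^{ik_0|y|-A|y|/R}\,(1+o(1))\,.
\end{equation}

\emph{Case} (A). Let $x_1,\ldots,x_\ell\in\R^d$ be the vertices of a planar regular polygon with sides of length one, and let $Z_i:=\{n\in\Z^d:|n-Rx_i|\leq\delta R\}$. The coefficient of $\zeta_1\cdots\zeta_\ell$ in $f$ is
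\begin{equation}\label{eq:coeff}
\sum_{n_1\in Z_1,\ldots,n_\ell\in Z_\ell}\omega_{n_1}\cdots\omega_{n_\ell}\sum_\pi\mathcal T(n_{\pi(1)},\ldots,n_{\pi(\ell)})\,,
\end{equation}
where $\pi$ runs over all permutations. The $2\ell$ permutations which follow the boundary of the polygon give the same value of $\mathcal T$. For small $\delta$ and large $R$ the argument of the integrand in \eqref{eq:T} varies by less than $1$, so the modulus of this value is at least half of the integral of the modulus.

Every other permutation uses a diagonal of the polygon, which has length at least $\sqrt2$. If $\delta\leq1/(40\ell)$, the corresponding closed path through the $y_j$ is therefore longer by at least $R/5$. All steps have length between $R/2$ and $\ell R$. By \eqref{eq:far}, such a permutation contributes at most $C_{\ell,d}\,e^{-A/5}$ times as much as the boundary. Choosing $A$ large, we see that the sum over $\pi$ in \eqref{eq:coeff} has modulus at least $cR^{-\ell(d-1)/2}$.

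As $\E\,\omega_0=0$, the monomials in \eqref{eq:coeff} are orthogonal in $L^2(\Prob)$. So the second moment of \eqref{eq:coeff} is at least $cR^{\ell d-\ell(d-1)}=cR^{2\tau D}$.

\emph{Case} (B). Let $A:=1$ and write $n=(n^1,n^\perp)\in\Z\times\Z^{N-1}$. We put
$$
Z_i:=\big\{n:\ 2iR\leq n^1\leq(2i+1)R\,,\ \dist(k_0n^1,2\pi\Z)\leq\delta\,,\ |n^\perp|\leq\sqrt{\delta R}\big\}\,.
$$
The integers satisfying the second condition have bounded gaps, so $Z_i$ has the required cardinality.

Consider the coefficient of $\zeta_1^m\cdots\zeta_\ell^m$ in $\E f$. It comes from sequences with exactly $m$ entries in each $Z_i$. By the definition of $m$, the expectation of $\omega_{n_1}\cdots\omega_{n_D}$ vanishes unless for each $i$ these $m$ entries coincide. In that case it equals $(\E\,\omega_0^m)^\ell\neq0$. Such a sequence has at least $\ell$ jumps, by which we mean indices $j$ modulo $D$ with $n_j\neq n_{j+1}$. The number of these sequences is comparable to $R^{\kappa\ell}$, and so is the number of those with exactly $\ell$ jumps.

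If there are more than $\ell$ jumps, then $|\mathcal T|\leq CR^{-(\ell+1)(d-1)/2}$ by \eqref{eq:far} and the local integrability of $g_k$. Suppose that there are exactly $\ell$. At a jump, $|y_j-y_{j+1}|$ differs from $|n_j^1-n_{j+1}^1|$ by at most $4\delta$, so $k_0|y_j-y_{j+1}|$ lies within $(2+4k_0)\delta$ of $2\pi\Z$. At the other indices $|y_j-y_{j+1}|\leq2\delta$. Moreover, $|g_k(y)|\to\infty$ and $\arg g_k(y)\to0$ as $y\to0$, uniformly for $k$ near $k_0$. For small $\delta$ and large $R$ it follows that $\re(c_0^{-\ell}\mathcal T)\geq cR^{-\ell(d-1)/2}$.

Since $\kappa-(d-1)/2=\theta$, the coefficient has modulus at least $cR^{\theta\ell}=cR^{\tau D}$. This completes the proof of \eqref{eq:trace}.

\emph{Conclusion.} Fix $\zeta$ as in \eqref{eq:trace} and let $W:=W^\zeta$. We choose an orthonormal basis $e_0=1,e_1,\ldots$ of the span of $1,\omega_0,\ldots,\omega_0^D$ in $L^2(\Prob)$. Then the $e_\alpha$ are orthonormal, and Lemma \ref{hyper} gives $\E|f|^4\leq C(\E|f|^2)^2$ with $C$ independent of $R$. By the Paley--Zygmund inequality, $|f|\geq cR^{\tau D}$ with probability at least $c$.

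Let $\varrho$ be the spectral radius of the compact operator $W_\omega S(k^2)$. Lidskii's theorem, Weyl's inequality (see \cite{Si}) and \eqref{eq:kss} give $|f|\leq C\varrho^{D-d}R^{2d}$. By the choice of $\ell$, on the event above we have $\varrho\geq R^{\tau'}$ for large $R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{sharp}}

Let $q_*<q<\infty$ and let $\mathcal X:=L^q\cap L^\infty(\R^N)$ with the norm $\|V\|_{\mathcal X}:=\|V\|_q+\|V\|_\infty$. We use the Birman--Schwinger principle in the following form. For $V\in\mathcal X$, a number $z\notin[0,\infty)$ is an eigenvalue of $H(V)$ if and only if $-1$ is an eigenvalue of $VS(z)$. (Eigenfunctions are related by $\Psi\mapsto V\Gamma\Psi$ and $\phi\mapsto(-\Delta-z)^{-1}\Gamma^*\phi$.)

For a bounded open interval $I\subset(0,\infty)$, let $\mathcal O_I$ be the set of $V\in\mathcal X$ such that $H(V)$ has an eigenvalue in the square $I+i(0,|I|)$. Proposition \ref{radius} provides such an eigenvalue for a small coupling constant which depends on $\omega$. The next lemma removes this dependence.

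\begin{lemma}\label{block}
There is a $c_I>0$ such that for every $\epsilon>0$ there is a compactly supported $V$ with $\|V\|_{\mathcal X}\leq\epsilon$ and $\Prob(V_\omega\in\mathcal O_I)\geq c_I$.
\end{lemma}

\begin{proof}
Choose (A) or (B) with $\kappa/\tau=q_*$ and fix $\kappa/q<\tau''<\tau'<\tau$. Let $k_0^2$ be the midpoint of $I$, and let $W$ and $k$ be as in Proposition \ref{radius}.

A normalized $\Psi\in H^1(\R^d)$ satisfies $\|\Gamma\Psi\|_2^2\leq1+\|\nabla\Psi\|_2$. Taking real and imaginary parts of the quadratic form, we find that for $t\in\C$ with $|t|<1$ every eigenvalue $E$ of $H(tW_\omega)$ with $\re E\in I$ satisfies
\begin{equation}\label{eq:im}
|\im E|\leq C_I|t|\,.
\end{equation}
The function
$$
\phi(E):=\cos\frac{\pi(\re E-k_0^2)}{|I|}\ \sinh\frac{\pi\im E}{|I|}
$$
is positive and harmonic in $\Pi:=I+i(0,\infty)$ and vanishes on $\partial\Pi$. For $|t|<1$ let $u(t)$ be the supremum of $\phi$ over the eigenvalues of $H(tW_\omega)$ in $\Pi$, with $u(t):=0$ if there are none. By \eqref{eq:im}, $0\leq u\leq C$ with $C$ independent of $R$ and $\omega$.

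The function $u$ is continuous and subharmonic; this is a variant of Vesentini's theorem \cite{Ve}. Indeed, fix $t_1$ and $\epsilon'>0$. Choose an open rectangle with closure in $\Pi$ which contains the compact set $\{E\in\Pi:\phi(E)\geq\epsilon',\ \im E\leq C_I\}$ and whose boundary avoids the spectrum of $H(t_1W_\omega)$. For $t$ near $t_1$, the eigenvalues of $H(tW_\omega)$ in this rectangle are those of a finite matrix depending analytically on $t$ \cite[Ch.~VII]{Ka}. So near $t_1$ the function $\max\{u,\epsilon'\}$ is continuous and, off a discrete set, locally a maximum of finitely many harmonic functions. It is therefore subharmonic, and we let $\epsilon'\to0$. In the same way one sees that $u$ is jointly continuous in $t$ and the finitely many $\omega_n$ involved.

Let $J:=\lfloor(\tau'-\tau'')\log_2R\rfloor$. For $0\leq j\leq J$ let $u_j$ be the maximum of $u$ on the disk $\{|t|\leq2^jR^{-\tau'}\}$, and let $\beta_j$ be the fraction of the area of this disk on which $u>0$. The sub-mean value inequality on disks of radius $2^{j-1}R^{-\tau'}$ gives $u_{j-1}\leq4\beta_ju_j$.

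On the event of Proposition \ref{radius}, $k^2$ is an eigenvalue of $H(tW_\omega)$ for some $|t|\leq R^{-\tau'}$, so $u_0\geq\phi(k^2)\geq c/R$. On this event, therefore,
$$
\frac1J\sum_{j=1}^J\beta_j\geq\Big(\prod_{j=1}^J\beta_j\Big)^{1/J}\geq\frac14\Big(\frac{u_0}{u_J}\Big)^{1/J}\geq\frac14\Big(\frac{c}{CR}\Big)^{1/J}.
$$
The right side has a positive limit as $R\to\infty$. Hence $\E\beta_j\geq c_I$ for some $j$, with $c_I>0$ independent of $R$. By Fubini's theorem there is a deterministic $t$ with $|t|\leq R^{-\tau''}$ and $\Prob(u(t)>0)\geq c_I$.

The potential $V:=tW$ satisfies $\|V\|_\infty\leq R^{-\tau''}$ and $\|V\|_q^q\leq CR^{\kappa-q\tau''}$, and both bounds tend to zero. For large $R$, by \eqref{eq:im}, $u(t)>0$ implies $V_\omega\in\mathcal O_I$.
\end{proof}

We now place infinitely many of these potentials far apart. This is a random version of B\"ogli's construction \cite{Bo}.

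Fix an integer $D\geq\max\{q,d\}$. For $V\in\mathcal X$, the eigenvalues of $H(V)$ outside $[0,\infty)$ are the zeros of the regularized determinant $F_V(z):=\det_D(1+VS(z))$, which is analytic and not identically zero. By \cite[Thms.~4.1 and 9.2]{Si}, $F_V$ depends continuously on $V\in\mathcal X$, locally uniformly in $z$. If $V$ and $V'$ have compact support, then $F_{V+V'(\cdot-n)}\to F_VF_{V'}$ locally uniformly as $|n|\to\infty$. Indeed, the determinant does not change if the operator is restricted to the union of the two supports. There it is a $2\times2$ block matrix whose diagonal blocks are, up to translation, independent of $n$, and whose off-diagonal blocks tend to zero in Hilbert--Schmidt norm. Hurwitz's theorem now yields two facts:
\begin{enumerate}
\item[(i)] $\mathcal O_I$ is open in $\mathcal X$.
\item[(ii)] If $V\in\mathcal X$ and $V'\in\mathcal O_I$ have compact support, then $V+V'(\cdot-n)\in\mathcal O_I$ for all large $|n|$.
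\end{enumerate}

Let $I_1,I_2,\ldots$ be a sequence in which each bounded open interval in $(0,\infty)$ with rational endpoints occurs infinitely often. We construct compactly supported potentials $V^j$ and numbers $\epsilon_j>0$, starting with $V^0:=0$ and $\epsilon_0:=\epsilon$.

Given $V^{j-1}$ and $\epsilon_{j-1}$, we take $V'$ from Lemma \ref{block} for the interval $I_j$ with $\|V'\|_{\mathcal X}\leq\epsilon_{j-1}/2$. We put $V^j:=V^{j-1}+V'(\cdot-n)$, where $n\in\Z^N$ is so large that no cube meets both supports. Let $\mathcal A_j$ be the event that $(V^j-V^{j-1})_\omega\in\mathcal O_{I_j}$. The joint distribution of the random variables attached to the two supports does not depend on $n$. So by (ii) and dominated convergence we can choose $n$ such that
$$
\Prob\big(\mathcal A_j\cap\{V^j_\omega\notin\mathcal O_{I_j}\}\big)\leq2^{-j}\,.
$$
By (i) we can then choose $0<\epsilon_j\leq\epsilon_{j-1}/2$ such that
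$$
\Prob\big(V^j_\omega\in\mathcal O_{I_j}\ \text{and}\ \dist(V^j_\omega,\mathcal X\setminus\mathcal O_{I_j})\leq\epsilon_j\big)\leq2^{-j}\,.
$$

The limit $V:=\lim_jV^j$ exists in $\mathcal X$ and satisfies $\|V_\omega-V^j_\omega\|_{\mathcal X}\leq\|V-V^j\|_{\mathcal X}\leq\epsilon_j$ for all $j\geq0$. In particular, $\|V\|_{\mathcal X}\leq\epsilon$ and
$$
\Prob\big(\mathcal A_j\cap\{V_\omega\notin\mathcal O_{I_j}\}\big)\leq2^{1-j}\,.
$$
The events $\mathcal A_j$ are independent and $\Prob(\mathcal A_j)\geq c_{I_j}$. By the two Borel--Cantelli lemmas, almost surely $V_\omega\in\mathcal O_I$ for every $I$ with rational endpoints. Every neighborhood of a point of $[0,\infty)$ contains one of the squares $I+i(0,|I|)$, and Theorem \ref{sharp} follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
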